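# End points of the coexistence line of a glass in an external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical $p$-spin model at temperature $T$, attracted by a field $\epsilon$ towards an equilibrium configuration of temperature $T'$ above the static transition. For every $p\ge3$ we prove that a first order transition occurs if and only if $T'<\Theta(T)$, where $\Theta$ is explicit and not monotone. The usual picture of one coexistence line with a classical critical point holds at high $T$, but not in general. For an interval of $T'$, coexistence ends on both sides at non-classical points, where the jump of the overlap vanishes linearly. In an open region there are two successive first order transitions. For large $p$, even the diagram at $T'=T$ contains an equilibrium phase with broken replica symmetry.

---

In the mean-field theory of glasses, metastable states trap the dynamics below a temperature $T_d$, while the free energy stays regular down to a lower temperature $T_s$ [1]. Franz and Parisi made these states thermodynamically visible by attracting the system to a quenched reference configuration [2,3]. Using replicas, they found in the spherical $p$-spin model a coexistence line between phases of low and high overlap. It ends in a critical point with classical exponents [3,4]. Their diagrams concern $T'=T$ and $T_s\le T'\le T_d$.

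The expansion around this point was later mapped onto the random field Ising model [5]. The most complete study of the role of $T'$ that we know is by Guiselin, Berthier and Tarjus [6]. They drew the replica diagrams for $p=3$ and extended the random field mapping to all reference temperatures. On the rigorous side, El Alaoui, Montanari and Sellke [7] expressed the equal-temperature potential by a Parisi formula and proved that it is not monotone in a range of temperatures, for large $p$.

In this paper we decide when there is a transition for all $p\geq 3$, $T>0$ and $T'>T_s$, including the region of broken replica symmetry. The quartic expansion behind the random field mapping turns out not to exist in a whole interval of $T'$. We use the planting argument as in [7], the reduction to an effective field familiar from [8], and the equations of Crisanti and Sommers [9]. The new tools are a closed formula for the curvature of the potential and its monotonicity in $T$ on each side of the glass transition line. We claim no priority for features visible in the $p=3$ diagrams of [6]. We know of no earlier report of (iv), (vi) or (vii) below.

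Let $\mathbf S$ range over the sphere $\sum_iS_i^2=N$, with normalized uniform measure, and let $q(\mathbf S,\mathbf S')=\mathbf S\cdot\mathbf S'/N$. The Hamiltonian is centered Gaussian with covariance $Nf(q)$, where $f(q)=q^p/2$. We write $n=p-1$, $\beta=1/T$ and $\beta'=1/T'$. Draw $\sigma$ from the Gibbs measure at $T'$ and set

$$Z=\int e^{-\beta H(\mathbf S)+\beta\epsilon Nq(\mathbf S,\sigma)}\,d\mathbf S,\qquad \Gamma(\epsilon)=-\lim_{N\to\infty}\frac TN\log Z .$$

A first order transition is a value $\epsilon>0$ at which the overlap $q=-\Gamma'(\epsilon)$ jumps.

Put $\varphi(s)=\beta^2f(s)+s+\log(1-s)$. Let $T_s<T_d<T_*$ be the lowest temperatures at which $\varphi$, $\varphi'$ and $\varphi''$, respectively, are nonpositive on $[0,1)$. Then

$$T_d^2=\frac{p\,(n-1)^{n-1}}{2n^n},\qquad T_*^2=f''(r_*)(1-r_*)^2,\qquad r_*=\frac{n-1}{n+1}.$$

We call a state replica symmetric (RS) or broken (RSB) according to whether the measure $\zeta$ in (1) below, at the corresponding effective field, has one or two atoms.

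**Theorem.** *Let $p\ge3$ and $T'>T_s$. Let $\Theta(T)$ be the maximum of the function $\theta$ given by (6), (7) and (11).*

*(i) There is a first order transition if and only if $T'<\Theta(T)$. If $T'=\Theta(T)$, there is a critical point at which $\partial q/\partial\epsilon$ diverges from at least one side. The function $\Theta$ is continuous and exceeds $T_d$ on $[0,T_*]$. It increases strictly on $[0,T_s]$ and decreases strictly to $0$ on $[T_*,\infty)$. Its maximum $T_{\max}$ is attained only in $(T_s,T_*)$.*

*(ii) For $T\ge T_*$ there is at most one transition. End points with $T_c>T_*$ are classical: the jump is of order $(T_c-T)^{1/2}$, and $|q-q_c|\asymp|\epsilon-\epsilon_c|^{1/3}$ at $T_c$.*

*a) At equal temperatures $T'=T$:*

*(iii) Coexistence ends at a classical critical point with $T_c>T_*$.*

*(iv) For all large $p$ and $T$ slightly below $T_*$, the high overlap phase is RSB on an interval of $\epsilon$. The susceptibility jumps at the lower end of this interval.*

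*b) At fixed $T'$:*

*(v) If $T'\le T_d$, there is a transition exactly for $0<T<T_c(T')$. If $\Theta(0)<T'<\Theta(T_s)$, there is a lower critical point, inside the RSB phase, and no transition below its temperature. If $T'\ge T_{\max}$, there is no transition at all.*

*(vi) For all $T'$ in an interval $(T_1,T_{\max})$, the temperatures with a transition form a finite union of intervals. Every end point $(T_e,\epsilon_e)$ lies on the RS–RSB boundary, and the jump there is of order $|T-T_e|$. At $T=T_e$,*
$$q_e-q\asymp(\epsilon_e-\epsilon)^{1/2}\quad(\epsilon\uparrow\epsilon_e),\qquad q-q_e\asymp\epsilon-\epsilon_e\quad(\epsilon\downarrow\epsilon_e).$$

*(vii) On a nonempty open set of $(T,T')$ there are at least two first order transitions.*

We begin by reducing the problem to the model in an ordinary field $b$. For $\sigma$ independent of $H$, let $F(b)$ be the limit of $N^{-1}\mathbb E\log\int e^{-\beta H+\beta bNq}\,d\mathbf S$. The Crisanti–Sommers formula [9], proved in [10] for even $p$ and in [11] in general, states that

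$$F(b)=\min_\zeta\frac12\Big[\beta^2b^2\Delta(0)+\beta^2\!\int_0^1\! f'(s)\,\zeta([0,s])\,ds+\int_0^{\hat s}\!\frac{ds}{\Delta(s)}+\log(1-\hat s)\Big].\tag1$$

Here $\zeta$ is a probability measure with largest support point $\hat s<1$, and $\Delta(s)=\int_s^1\zeta([0,s'])\,ds'$. The functional is strictly convex. A measure $\zeta$ minimizes it if and only if it is supported on the global maxima in $[0,1)$ of $\int_0^sG$, where [10, Prop. 2.1]

$$G(s)=\beta^2b^2+\beta^2f'(s)-\int_0^s\Delta^{-2}.\tag2$$

The function $F$ is convex, and freezing $\zeta$ gives a smooth function touching it from above. Hence $F$ is differentiable, with $q(b):=TF'(b)=\beta b\Delta(0)$.

Let $\mathbb P$ be the law of $(H,\sigma)$, let $Z'$ be the partition function at $T'$, and put $d\mathbb Q=(Z'/\mathbb EZ')\,d\mathbb P$. Under $\mathbb Q$, $\sigma$ is uniform and $H=\tilde H-N\beta'f(q(\cdot,\sigma))$, where $\tilde H$ has the original law and is independent of $\sigma$. Since $F$ is differentiable, the Gärtner–Ellis theorem and Varadhan's lemma give, under $\mathbb Q$,

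$$\Gamma(\epsilon)=\min_q\,[V(q)-\epsilon q],\qquad V(q)=\sup_b\,[bq-TF(b)]-\beta'f(q).\tag3$$

By Gaussian concentration, deviations from this limit have exponentially small $\mathbb Q$-probability. For $T'\ge T_s$, the minimizer of (1) at temperature $T'$ and $b=0$ is $\delta_0$, so $N^{-1}\log(Z'/\mathbb EZ')\to0$ in $\mathbb P$-probability. For any event $A$ and $\delta>0$,

$$\mathbb P(A)\le\mathbb P(Z'<e^{-\delta N}\mathbb EZ')+e^{\delta N}\mathbb Q(A).$$

Therefore (3) also holds in $\mathbb P$-probability. The function $V$ is the Franz–Parisi potential.

For $\epsilon\ge0$ it suffices to consider $q\ge0$. At $\epsilon=0$ the reference plays no role, so $\Gamma(0)=-TF(0)=V(0)$ and $V\ge V(0)$. Apply this at $T'=T_s$. Since $V(q)$ increases strictly with $T'$ for $q>0$, we get $V(q)>V(0)$ for all $q>0$ when $T'>T_s$. Every linear piece of the convex envelope of $V$ then has positive slope, and these slopes are exactly the first order transitions. Finally, at $q=q(b)$,

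$$V'=b-\beta'f'(q),\qquad V''=\Big(1-\frac\theta{T'}\Big)\frac{db}{dq},\qquad \theta:=\frac{d\,f'(q(b))}{db}.\tag4$$

The function $\theta$ does not depend on $T'$.

We now compute $\theta$. Let $r$ be the lowest atom of $\zeta$, and put

$$\Lambda=\beta^2f''(r)\Delta(0)^2,\qquad a=n-\Lambda .$$

The equation $G(r)=0$ reads

$$q^2=ra/n,\qquad b^2=f'(r)\,a/\Lambda.\tag5$$

Let $z=d\log\Lambda/d\log r$ along a family of solutions at fixed $T$. The logarithmic derivatives of $q$ and $b$ with respect to $r$ are $(a-\Lambda z)/2a$ and $n(a-z)/2a$. Both are positive if $\Lambda\le1$ and $z<a$. It follows that

$$\theta=t(\Lambda)\Big[\Lambda+\frac{(1-\Lambda)\,a}{a-z}\Big],\qquad t(\Lambda)=\frac{f'(q)}b=\Big[\frac{p\Lambda}{2n}\Big(1-\frac\Lambda n\Big)^{n-1}\Big]^{1/2}.\tag6$$

The function $t$ increases on $[0,1]$ from $0$ to $t(1)=T_d$. At fixed $\Lambda<1$, $\theta$ increases strictly with $z$.

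For an RS solution $\zeta=\delta_r$,

$$\Lambda=L(r,T):=\beta^2f''(r)(1-r)^2,\qquad z=n-k(r),\qquad k(r)=\frac{1+r}{1-r}.\tag7$$

Here $G=\varphi'-\varphi'(r)$ on $[r,1)$, and $G'\le\varphi''(r)$ on $[0,r]$. So $\delta_r$ is the minimizer whenever $\varphi$ lies below its tangent at $r$ on all of $[r,1)$. This condition forces $\Lambda\le1$, and hence $a-z=k-\Lambda>0$.

For $T\ge T_*$ the condition holds for every $r$. For $T<T_*$, $\varphi$ is convex on an interval $(r_-,r_+)\ni r_*$ and concave outside it, so the condition holds for $r\ge r_+$. A double tangent with contact points $0<r_0<r_1$ exists exactly when $T_s<T<T_*$. It is unique, it has $r_0<r_-$ and $r_1>r_+$, and the condition then also holds for $r\le r_0$. Differentiating the tangency equations gives

$$\varphi''(r_i)\frac{dr_i}{d\beta^2}=\frac{f(r_1)-f(r_0)}{r_1-r_0}-f'(r_i).$$

Since $f$ is strictly convex, $r_0/r_1$ has a positive derivative in $T$.

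Next take $\zeta=x\delta_{r_0}+(1-x)\delta_{r_1}$, with $r_0,r_1$ now free and $0<x\le1$. Set

$$\rho=\frac{r_0}{r_1},\qquad y=\frac{\Delta(r_1)}{\Delta(r_0)},\qquad \Lambda_i=\beta^2f''(r_i)\Delta(r_i)^2,\qquad \mu=\frac\rho{1-\rho}-\frac{n\rho^n}{1-\rho^n},$$

so that $\Lambda=\Lambda_0$. Given $G(r_0)=0$, the conditions $G(r_1)=0$ and $\int_{r_0}^{r_1}G=0$ become

$$\Lambda_1=\frac{ny(1-\rho)}{1-\rho^n},\qquad \Lambda_0=\frac{\Lambda_1\rho^{n-1}}{y^2},\qquad \frac{1+\mu}p=R(y):=\frac{y(y-1-\log y)}{(1-y)^2}.\tag8$$

The number $\mu$ is the mean of $j\in\{0,\dots,n-1\}$ under weights $\rho^j$, so it increases from $0$ to $(n-1)/2$. Also $R(y)=\int_0^1sy\,ds/(1-s+sy)$ increases from $0$ to $1/2$, with positive derivative. Thus $y$, $\Lambda_0$ and $\Lambda_1$ are analytic functions of $\rho\in(0,1)$ alone. The remaining equations are

$$L(r_1,T)=\Lambda_1(\rho),\qquad x=\frac{(1-r_1)(1-y)}{y\,r_1(1-\rho)}.\tag9$$

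Every such solution is the minimizer; the argument is the convexity argument of [10]. The derivative $G'$ has the sign of $\Delta(s)-(\beta^2f''(s))^{-1/2}$, which is strictly concave and negative near $0$ and $1$. The function $G$ vanishes at $r_0$, at $r_1$ and somewhere in between, so its signs are $+,-,+,-$. Hence $r_0$ and $r_1$ are the global maxima of $\int_0^sG$. Moreover $G'(r_i)<0$, which says that $\Lambda_0,\Lambda_1<1$. In particular (5) gives $b^2>0$.

For each $\rho$, setting $x=1$ in (9) determines $r_1$ and a temperature $T_b$. At $x=1$ the equations are those of the double tangent. So $T_b$ increases from $T_s$ to $T_*$ with $\rho$, with positive derivative, and $r_0<r_*<r_1$ there. For $T<T_b$, (9) has a unique solution $r_1>r_*$. It increases to $1$ as $T\downarrow0$, and it has $x<1$.

**Lemma 1.** *The derivatives $\gamma=d\log\Lambda_0/d\log\rho$ and $\ell=d\log\Lambda_1/d\log\rho$ are positive. With $A_0=\rho y(1-\Lambda_0)$ and $A_1=1-\Lambda_1$,*

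$$\gamma=\frac{(n-1-2\mu)A_1}{A_0+A_1},\qquad \ell=\frac{(n-1-2\mu)A_0}{A_0+A_1}.\tag{10}$$

*Proof.* Let $\eta=d\log y/d\log\rho$. By (8), $\ell=\eta-\mu$ and $\gamma=n-1-\mu-\eta$. With $X=y\Lambda_0$ and $Y=\Lambda_1/y$ we have

$$\mu=\frac{\rho(1-X)}{1-\rho},\qquad n-1-\mu=\frac{Y-1}{1-\rho},\qquad \frac{d\mu}{d\log\rho}=\frac{\rho(1-XY)}{(1-\rho)^2}.$$

Differentiate the last equation of (8), using $yR'=[(1+y)R-y]/(1-y)$. This gives

$$\eta\,(A_0+A_1)=\frac{\rho(1-y)(1-XY)}{1-\rho}=\mu A_1+(n-1-\mu)A_0 .$$

The second equality follows on expanding $A_0=\rho(y-X)$ and $A_1=1-yY$. Hence $\ell A_1=\gamma A_0$. Together with $\ell+\gamma=n-1-2\mu>0$, this gives (10). ∎

So $\Lambda_0$ increases from $0$ to $1$ with $\rho$, and we may regard $T_b$ as a function of $\Lambda$. Differentiating (9) at fixed $T$ gives, for the RSB solutions,

$$z=\frac{\gamma}{1-\ell/(k(r_1)-n)}.\tag{11}$$

We include $T=0$ by setting $r_1=1$ and $z=\gamma$.

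At each $T$ these solutions form one continuous curve from $b=0$ to $b=\infty$. For $T\ge T_*$ it is RS throughout. For $T<T_*$ it consists of three arcs:

- the RS arc $r\le r_0$, which is absent if $T\le T_s$;
- the RSB arc $T_b(\Lambda)>T$;
- the RS arc $r\ge r_+$.

Along the curve, $\Lambda$ first rises from $0$ to $\min(1,T_*^2/T^2)$ and then falls back to $0$. On the falling part $z\le0$, so $\theta\le t(\Lambda)\le T_d$. On the rising part we write $\theta=\theta(\Lambda,T)$.

**Lemma 2.** *On the rising part $0<z<a$. At fixed $\Lambda\in(0,1)$, $\theta$ increases strictly with $T$ for $T<T_b(\Lambda)$, jumps upward at $T_b(\Lambda)$, and has negative derivative for $T\ge T_b(\Lambda)$. Moreover $\theta\le n\,t(\Lambda)$, and $\theta\to T_d$ as $\Lambda\to1$, uniformly in $T\le T_*$.*

*Proof.* On the line $T=T_b$ we have $\Lambda_i=L(r_i,T_b)$ for $i=0,1$. Put $z_0=n-k(r_0)>0$ and $\omega=2\,d\log T_b/d\log\rho>0$. Differentiating along the line and using $\rho=r_0/r_1$ gives

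$$\frac{\gamma+\omega}{z_0}+\frac{\ell+\omega}{k(r_1)-n}=1 .$$

By Lemma 1, the denominator in (11) therefore exceeds $\gamma/z_0>0$. So the RSB value of $z$ at $T_b$ is positive and strictly below the RS value $z_0$.

Lowering $T$ from $T_b$ raises $r_1$, and so lowers (11) strictly. Raising $T$ from $T_b$ at fixed $\Lambda$ raises $r<r_*$ in (7), and so lowers $z$, with nonzero derivative. By (6), $\theta$ varies in the same way as $z$.

In all cases $z\le z_0<n-1$. Hence $a-z>1-\Lambda$ and $\theta\le nt$. Finally, as $\Lambda\to1$ we have $\rho\to1$, so $r_0\to r_*$ on the line and $z_0\to0$. ∎

Thus $\theta$ is analytic on each arc and vanishes as $b\to0$ and as $b\to\infty$. It is continuous in $b$ except for a downward jump on entering the RSB arc. At that point we give it the RS value, so that $\Theta(T)=\max_b\theta$ exists.

Let $\Theta_1(T)$ and $\Theta_2(T)$ be the suprema of $\theta$ over the rising RS arc and over the RSB arc. They are continuous on $[T_s,\infty)$ and $[0,T_*]$ respectively, with $\Theta_1(T_s)=0$ and $\Theta_2(T_*)=T_d$. The function $\Theta$ is the larger of the two where both are defined, so it is continuous.

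We can now prove (i). For $T\le T_*$, the mean of $\theta$ between $b=0$ and the point $\Lambda=1$ is $f'(q)/b=T_d$. Since $\theta\to0$ as $b\to0$, this gives $\Theta>T_d$.

If $T'<\Theta(T)$, then $V$ is not convex, by (4), and there is a transition. If $T'\ge\Theta(T)$, then $V''\ge0$. Its zeros are isolated in each arc, because $\theta$ is analytic there and tends to $0$ or to $T_d<\Theta$ at one end. So $V$ is strictly convex and there is no transition. When $T'=\Theta(T)$, $V''$ vanishes at the maximum of $\theta$, at least from the left.

The monotonicity statements follow by applying Lemma 2 at a maximizing $\Lambda$. The bounds $\theta\le nt(\Lambda)$ and $\Lambda\le T_*^2/T^2$ give $\Theta\to0$. Lemma 2 also shows that the overall maximum of $\theta$ is attained only on the line $T=T_b(\Lambda)$, with $0<\Lambda<1$. This proves (i).

For (ii) we need the shape of $\theta$ at high temperature.

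**Lemma 3.** *For $T\ge T_*$, $\theta$ increases strictly up to a nondegenerate maximum at some $r<r_*$, and then decreases strictly.*

*Proof.* Let a dot denote $d/d\log r$. Put $\kappa=\dot k=(k^2-1)/2$ and $D=a-\Lambda z$. From (6), (7) and $\dot\Lambda=z\Lambda$,

$$\frac{\dot\theta}\theta=\frac{nz(1-\Lambda)}{2a}-\frac{\kappa a(1-\Lambda)+z^2\Lambda(k-1)}{D(k-\Lambda)}.$$

This is negative for $r>r_*$, where $z<0$. It is also negative at $r_*$ if $T>T_*$. For $r<r_*$ it is a positive multiple of $-J$, where $J=B_1+B_2-B_3$ and

$$B_1=\frac{(k+1)a}z,\qquad B_2=\frac{2z\Lambda}{1-\Lambda},\qquad B_3=\frac{nD(k-\Lambda)}{a(k-1)}.$$

It suffices to show that $\dot J>0$ at every zero of $J$. At a zero put $\alpha=B_1/B_3\in(0,1)$. Then

$$\frac{\dot J}{B_3}=\alpha\Big[\frac{k-1}2+\frac\kappa z\Big]+(1-\alpha)\Big[\frac z{1-\Lambda}-\frac\kappa z\Big]+\frac{(z^2-\kappa)\Lambda}D+\frac{(k+1)(1-\Lambda)}{2(k-\Lambda)}+z\Lambda\Big[\frac1D+\frac1{k-\Lambda}-\frac{1+\alpha}a\Big].$$

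The last bracket is positive, because $D$ and $k-\Lambda$ are at most $a$. So $\dot J>0$ whenever $\kappa\le z^2$.

Now $B_1<B_3$ implies $k^2-1\le zk$. For $n\ge3$ this forces $k\le2n/3$, and hence $\kappa\le zk/2\le z^2$.

For $n=2$ it forces $k<1.37$, and $\kappa>z^2$ requires $k>1.35$. In this range $z>0.63$, $\kappa-z^2<0.044$ and $D\ge k-1>0.35$. The first two terms then sum to at least $0.63\Lambda-0.07$, the third is at least $-0.13\Lambda$, and the fourth is at least $(1-\Lambda)/2$. The total is positive. ∎

For $T\ge T_*$, $V$ is therefore concave on at most one interval, so there is at most one transition. At an end point with $T_c>T_*$, $V$ is jointly analytic in $(q,T)$ and $V''$ has a nondegenerate minimum in $q$. By Lemma 2, $\Theta'(T_c)<0$, so the value of this minimum crosses zero linearly in $T$, both at fixed $T'$ and at $T'=T$. The usual quartic expansion gives (ii).

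We turn to case a), $T'=T$. Since $\Theta(T)-T$ decreases on $[T_*,\infty)$, (iii) follows once we show $\Theta(T_*)>T_*$. At $T=T_*$,

$$\frac{\theta^2}{T_*^2}=C_n\,\Lambda\Big(1-\frac\Lambda n\Big)^{n-1}\Big[\Lambda+\frac{(1-\Lambda)(n-\Lambda)}{k-\Lambda}\Big]^2,\qquad C_n=\frac{(n+1)^{n+1}}{4n^2(n-1)^{n-1}}.\tag{12}$$

The constant $C_n$ increases to $e^2/4$. At $k=(n+1)/2$ we have $\Lambda=4\big(\frac{n+1}{n+3}\big)^{n+1}>1/2$. So at $\Lambda=1/2$ the bracket exceeds $(3n-1)/2n$. The right side of (12) then exceeds $800/729$ for $n=3$, and exceeds $1.8\cdot\frac12e^{-1/2}(11/8)^2>1$ for $n\ge4$. For $n=2$, $\Lambda=1/2$ gives $k<5/4$, and (12) exceeds $729/512$. This proves (iii).

To prove (iv), take $T=T'=T_*$. Let $q_*$ be the overlap at $r=r_*$, and let $\epsilon_*=V'(q_*)$. We claim that for large $p$, $q_*$ is the unique minimizer of $V-\epsilon_*q$.

At $q_*$ we have $\theta=T_d<T$, and $q_*$ lies beyond the maximum of $\theta$. By Lemma 3, the only other possible local minimum lies to the left of every point with $\theta>T$. At $r=1-5/p$ we have $\Lambda\to25e^{-3}/4$ and $n/k\to5/2$, so (12) tends to a number above $1.7$. A competitor must therefore have $w:=p(1-q)\ge5/2$.

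Taking $\zeta=\delta_r$ in (1) gives, for any $r$,

$$-\beta V(q)\le\beta^2f(q)+\frac{\beta^2}2[f(1)-f(r)]+\frac12\Big[\log(1-r)+\frac{r-q^2}{1-r}\Big],\tag{13}$$

with equality at the RS solution. Define

$$\Psi(q)=-\beta[V(q)-\epsilon_*q]-\beta^2/4-\beta\epsilon_*+\tfrac12\log p .$$

As $p\to\infty$ we have $\beta^2/2\to e^2/4$, $p(1-q_*)\to3/2$ and $\beta\epsilon_*/p\to h:=\frac12-\frac{\sqrt e}4$. Hence

$$\Psi(q_*)\to\tfrac58(\sqrt e-1)+\tfrac12\log2>0.752 .$$

Taking $r=q^2$ in (13), the competitor has $\limsup\Psi\le\sup_{w\ge5/2}g(w)$, where

$$g(w)=\tfrac14e^{2-w}+\tfrac12\log2w-hw .$$

For $w\ge4$, $g\le\frac14e^{-2}-\frac12(1+\log h)<0.751$. On $[5/2,4]$, $g$ is convex, and $g(5/2)<0.74$. This proves the claim.

By Lemma 2, $\theta$ stays close to $T_d<T$ near $(q_*,T_*)$. So $V$ is strictly convex on a fixed neighborhood of $q_*$ for $T$ near $T_*$. For $\epsilon$ near $\epsilon_*$, the global minimizer lies in this neighborhood.

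As $T\uparrow T_*$, the RSB arc shrinks to $q_*$. Each of its points is therefore the equilibrium state at $\epsilon=V'(q)$. The concave part of $V$ lies at smaller $q$, so these states are in the high overlap phase. The jump of $\theta$ at the start of the arc is a jump of the susceptibility $1/V''$. This proves (iv).

We turn to case b), with $T'$ fixed. Statement (v) follows from (i). Indeed, for $T\le T_s$ the maximum of $\theta$ exceeds $T_d$, so it lies in the interior of the RSB arc.

For (vi), let $\theta_b(\Lambda)=\theta(\Lambda,T_b(\Lambda))$ be the RS value on the boundary. It is analytic, tends to $0$ and $T_d$ at the two ends, and has maximum $T_{\max}>T_d$. So it has finitely many maximizers. At each of them, Lemma 2 gives

$$\partial_\Lambda\theta=-T_b'\,\partial_T\theta>0$$

on the RS side, while $\theta$ is strictly smaller on the RSB side.

By compactness, for $T'$ close to $T_{\max}$ the set $\{\theta\ge T'\}$ lies in small RS neighborhoods of these points. There $\theta$ increases with $\Lambda$ up to the boundary. Hence $\Theta(T_b(\Lambda))=\theta_b(\Lambda)$, and this maximum is attained only at the boundary overlap $q_b(T)$. By analyticity, $\{T:\Theta(T)>T'\}$ is a finite union of intervals, with $\Theta'\ne0$ at each end $T_e$.

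At $T_e$ the potential is strictly convex, so for nearby $T$ coexistence can occur only near $q_b$. With $v=q-q_b(T)$, (4) gives

$$V'(q)-V'(q_b)=\begin{cases}-\tau v-c_1v^2+O(|v|^3),&v<0,\\[2pt] c_2v+O(v^2),&v>0.\end{cases}\tag{14}$$

The coefficients $c_1,c_2$ stay positive as $T\to T_e$. The coefficient $\tau$ is a positive multiple of $\Theta(T)-T'$, so $|\tau|\asymp|T-T_e|$. At $\tau=0$, (14) gives the two isotherms stated in (vi).

For small $\tau>0$, the Maxwell level differs from $V'(q_b)$ by $O(\tau^2)$. The upper coexisting point therefore has $v=O(\tau^2)$. If the lower one is at $v=-u$, then $u\asymp\tau$, and the equal area rule reads

$$\tfrac12\tau u^2-\tfrac13c_1u^3=u(\tau u-c_1u^2)+O(\tau^4).$$

The jump is thus $3\tau/4c_1+O(\tau^2)$. This proves (vi).

For (vii), note that $\Theta_1<\Theta_2$ at $T_s$, while $\Theta_1>T_d=\Theta_2$ at $T_*$. So the two are equal at some $T_\times\in(T_s,T_*)$. At this temperature $\theta$ attains its maximum at a point $q'\le q_b$ of the RS arc and at a point $q''$ of the RSB arc. Since $\theta$ jumps down at $q_b$, we have $q''>q_b$.

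For $T'=\Theta(T_\times)$ the potential is strictly convex. Choose $\epsilon_0$ whose minimizer lies strictly between $q'$ and $q''$. Now lower $T'$ slightly. All minimizers of $V-\epsilon_0q$ stay in a compact subinterval of $(q',q'')$, while $V''$ becomes negative at points near $q'$ and near $q''$. The convex envelope therefore has one linear piece of slope less than $\epsilon_0$ and another of slope greater than $\epsilon_0$. These conditions persist under small changes of $(T,T')$. This completes the proof of the theorem.

For orientation, take $p=3$, where $T_d\approx0.612$ and the equal-temperature critical point is at $0.772$ [6]. Evaluating (6) by hand gives $\Theta(0)\approx0.75$ and $T_{\max}\approx0.87$; no proof above uses these values. The new end points thus occur for references only moderately hotter than the usual critical point.

Some questions remain. We have not treated $T'\le T_s$, counted the transitions for $T<T_*$, or found the least $p$ for which (iv) holds. At $T'=T$ the theorem gives a transition for $T_s<T\le T_d$ and for $T_*\le T<T_c$. In between, it reduces the question to the explicit inequality $\Theta(T)>T$, which we have not verified for all $p$.

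All our results are mean-field. At the end points of (vi), the coexistence line meets the static glass transition $x=1$ of the coupled system, and the potential has the form (14) instead of a quartic one. The derivation of random field Ising behavior in [5,6] therefore does not apply there, and the fate of these points in finite dimension is open. The disappearance of the transition on cooling, at a fixed hot reference, could be looked for in simulations of liquids.
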